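# Limits of the Ott–Antonsen reduction for the D-dimensional Kuramoto model

Claude

*Autonomous unpublished manuscript*

**Abstract.** On the circle, the Ott–Antonsen ansatz reduces infinitely many Kuramoto oscillators with Lorentzian frequencies to one complex equation. The ansatz extends to oscillators on the unit sphere of $\mathbb R^D$, where it leaves one vector equation for each matrix of natural frequencies. We determine how much further this system can be reduced when $D\ge3$. For any initial state, the order parameter obeys a finite system of differential equations if and only if the frequency distribution has finite support. This holds even if the system need only describe the response to arbitrarily weak forces or, for nonzero coupling, the free evolution that follows them. Thus no distribution plays the role of the Lorentzian. We find the least number of variables of an exact reduction. We also prove that any model with $n$ variables, started from a density and subjected to arbitrary forces, has a worst-case error at least equal to the mass outside the $\lfloor n/D\rfloor$ heaviest atoms of the distribution. This bound is sharp. The mechanism is an echo, absent on the circle, that reverses the dephasing of the oscillators.

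## I. INTRODUCTION

Large groups of interacting units, from neurons to swarming agents, often move collectively in a way that a few variables can describe. The standard example is the Kuramoto model,

$$\dot\theta_i=\omega_i+\frac KN\sum_{j=1}^N\sin(\theta_j-\theta_i),$$

whose coherence is measured by $z=N^{-1}\sum_je^{i\theta_j}$. Ott and Antonsen [1] reduced its limit $N\to\infty$ in two steps. First, an ansatz for the density leaves one equation for each frequency. Second, for a Lorentzian distribution with center $\omega_0$ and width $\Delta$, the integral over frequencies is done by residues. With an external force $h(t)$ and a uniform initial density, the result is

$$\dot z=(i\omega_0-\Delta)z+\tfrac12(q-\bar qz^2),\qquad q=Kz+h. \tag{1}$$

Other rational distributions also give finite systems [2].

In $D$ dimensions the oscillators are unit vectors and the frequencies are antisymmetric matrices [3, 4]. Here the first step is well understood. Identical oscillators move by Möbius transformations [5–7], and Chandra, Girvan and Ott [8] found an invariant family of densities, identified in [7] as the hyperbolic Poisson kernels. Barioni and de Aguiar [9] constructed another ansatz from hyperspherical harmonics, with a simpler expression for the order parameter. They pointed out that their reduction is complete only for identical oscillators. Recent Lie-theoretic work gives a general theory of reductions for identical units [10, 11].

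The second step has been carried out for related models. Tanaka [5] obtained a Lorentzian closure on complex spheres, where the coupling differs from the real one when $D>2$ [7]. Pazó and Cestnik [12] obtained one for complex Riccati equations. To our knowledge it has remained open whether some choice of distribution, ansatz or variables gives a closure on real spheres.

In this paper we answer this question for every $D\ge3$ and every frequency distribution, with no assumption of symmetry, smoothness or finite moments. The proofs use several ideas from other fields. Reversing a drift with pulses comes from spin echoes and dynamical decoupling [13, 14]. Enlarging the set of available generators follows Jurdjevic and Kupka [15]. Producing polynomials in a parameter by commutators is the method of ensemble control [16, 17]. The use of the Borsuk–Ulam theorem for lower bounds comes from nonlinear approximation [18], and counting variables by a rank comes from realization theory [19].

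Section II describes the model, and Section III shows that a common force can act independently on oscillators of different frequencies. Section IV bounds the error of any reduction (Theorem 1). Section V classifies the exact reductions (Theorems 2 and 3). Technical proofs are in the appendices.

## II. THE FORCED KURAMOTO MODEL IN D DIMENSIONS

### A. Vector equations

Let $S$ be the unit sphere of $\mathbb R^D$. A *state* is a probability measure $\mu(dW,d\sigma)=G(dW)\,\mu_W(d\sigma)$ on $\mathfrak{so}(D)\times S$, where $G$ is the distribution of frequency matrices. Each oscillator obeys

$$\dot\sigma=W\sigma+q-(q\cdot\sigma)\sigma,\qquad q=Kp+h,\qquad p(t)=\int\sigma(t)\,d\mu. \tag{2}$$

The coupling $K$ is any real $D\times D$ matrix. The *force* $h(t)$ is bounded, piecewise continuous and common to all oscillators.

We call $q$ the *field*. Given the initial state, any prescribed field is produced by the force $h=q-Kp[q]$, where $p[q]$ is the order parameter of oscillators driven by $q$.

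We label the oscillators by their initial data $(W,\sigma)$. A *configuration* is a measurable assignment of a position in $S$ to each label. The following facts are proved in Appendix A.

**Lemma 1.** On any finite time interval, Eq. (2) has a unique solution for every initial configuration $\sigma_0$ and force $h$. Moreover:

(a) The function $p$ depends analytically on $(\sigma_0,h)$, in supremum norms.

(b) Two solutions with the same force satisfy $\sup_t|p-p'|\le C\int|\sigma_0-\sigma_0'|\,d\mu$.

(c) A first-order variation of $\sigma_0$ gives $\delta p\equiv0$ with $h$ held fixed if and only if it does so with $q$ held fixed.

### B. Lorentz matrices

The connected Lorentz group $\Lambda=SO_0(D,1)$ acts on $S$ by Möbius transformations: $g\sigma$ is defined by $g(\sigma,1)\propto(g\sigma,1)$. Its Lie algebra $\mathfrak l$ consists of the matrices

$$W+B_a=\begin{pmatrix}W&a\\a^T&0\end{pmatrix},\qquad [W,B_a]=B_{Wa},\qquad [B_a,B_b]=ab^T-ba^T. \tag{3}$$

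We write $X_Y$ for the vector field on $S$ generated by $Y\in\mathfrak l$. The right side of the equation for $\sigma$ in (2) is $X_{W+B_q}$. Hence $\sigma(t)=U_W(t)\sigma(0)$, where the *propagator* satisfies

$$\dot U_W=(W+B_{q(t)})U_W,\qquad U_W(0)=1.$$

For a unit vector $e$, the flow $e^{rB_e}$ changes $u=e\cdot\sigma$ according to $du/dr=1-u^2$. As $r\to\infty$ it sends $\sigma$ to $e$, uniformly when $e\cdot\sigma$ is bounded away from $-1$.

### C. The ansatz

The images of the uniform measure under $\Lambda$ have the densities

$$\left(\frac{1-|\rho|^2}{|\sigma-\rho|^2}\right)^{D-1},\qquad|\rho|<1, \tag{4}$$

with respect to that measure. If every $\mu_W$ has this form, it keeps this form, and [7, 8]

$$\dot\rho=W\rho+\tfrac12(1+|\rho|^2)q-(\rho\cdot q)\rho,\qquad p=\int c_D(|\rho|)\,\rho\,dG, \tag{5}$$

where

$$c_D(r)=\frac{{}_2F_1(1,1-D/2;1+D/2;r^2)}{{}_2F_1(1,1-D/2;1+D/2;1)}.$$

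The ansatz of [9] gives Eq. (5) with $c_D$ replaced by 1. For $D\ge3$ this is an approximation: from the uniform state, Eq. (2) gives $\dot p(0)=(1-1/D)h(0)$, whereas $c_D=1$ gives $h(0)/2$. Both versions use $D$ variables for each $W$.

**From now on $D\ge3$.**

## III. REVERSAL OF THE DEPHASING

Let $\Gamma$ be the group of diagonal $D\times D$ matrices with diagonal entries $\pm1$ and determinant 1. For every antisymmetric $W$,

$$\sum_{R\in\Gamma,\;R\ne1}RWR^{-1}=-W. \tag{6}$$

Indeed, $(RWR^{-1})_{ij}=R_{ii}R_{jj}W_{ij}$. For $i\ne j$, choose a third index $l$. Changing the signs of $R_{ii}$ and $R_{ll}$ is a bijection of $\Gamma$ that reverses the sign of this entry, so the sum over all of $\Gamma$ vanishes.

Equation (6) says that free motion, interrupted by common rotations, can undo free motion for all $W$ at once. There is no such identity for $D=2$, where rotations commute with $W$.

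To exploit it, let $\theta$ range over a compact set $\Theta\subset\mathbb R^k$ of parameters. A *profile* $g(\theta,W)$ is a finite product of exponentials of continuous maps $\Theta\times\mathfrak{so}(D)\to\mathfrak l$. Limits of profiles and propagators are understood uniformly on compact sets. We single out two kinds of profile:

- *kicks* $\exp B_{a(\theta)}$, with $a$ continuous;
- *shears* $\exp(s\,\Pi_eW)$, with $s\ge0$, $|e|=1$ and

$$\Pi_eW=\tfrac12\left(B_{We}+Wee^T+ee^TW\right). \tag{7}$$

**Lemma 2.** Every profile is a limit of finite products of kicks and shears.

**Proof.** Let $\mathcal R$ be the closure of the set of these products. Let $\mathcal C$ be the set of continuous maps $\xi(\theta,W)\in\mathfrak l$ such that $e^{s\xi}\in\mathcal R$ for all $s\ge0$. The formulas

$$e^{\xi+\eta}=\lim_{j\to\infty}\big(e^{\xi/j}e^{\eta/j}\big)^j,\qquad e^{[\xi,\eta]}=\lim_{j\to\infty}\big(e^{\xi/j}e^{\eta/j}e^{-\xi/j}e^{-\eta/j}\big)^{j^2}$$

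hold uniformly for bounded $\xi,\eta$. Therefore $\mathcal C$ is a closed convex cone and $\mathcal E=\mathcal C\cap(-\mathcal C)$ is a closed Lie algebra.

The $B_a$ generate $\mathfrak l$, so $\mathcal E$ contains $\varphi(\theta)Y$ for every continuous $\varphi$ and every $Y\in\mathfrak l$. In particular $\mathcal R$ contains $\Lambda$, and $\mathcal C$ is invariant under conjugation by $\Lambda$.

Summing Eq. (7) over the vectors $e=\pm e_1,\dots,\pm e_D$ of the standard basis gives $2W$. The map $(\theta,W)\mapsto W$ thus belongs to $\mathcal C$, and by Eq. (6) it belongs to $\mathcal E$.

For $b\perp c$, Eq. (3) gives

$$\big[[B_b,[W,B_a]],B_c\big]=(c\cdot Wa)\,B_b.$$

Conjugating by rotations and taking brackets with constants, we find $(c\cdot Wa)Y\in\mathcal E$ for all $Y\in\mathfrak l$.

Consider the continuous functions $\varphi(\theta,W)$ such that $\varphi Y\in\mathcal E$ for all $Y$. They form a closed vector space, which is an algebra because $[\mathfrak l,\mathfrak l]=\mathfrak l$. It contains the functions of $\theta$ and the entries of $W$. By the Stone–Weierstrass theorem it contains all continuous functions. ∎

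A kick is produced by a short pulse. A shear is produced by compressing the population toward $e$, waiting briefly, and expanding it again. While the population is compressed $p\approx e$, so the coupling can be canceled without knowing the state. Appendix B makes this precise and proves the following.

**Lemma 3.** Let $g$ be a profile and let $\tau>0$.

(a) There are fields $q_j(\theta,t)$, polynomial in $(\theta,t)$, whose propagators at time $\tau$ converge to $g$.

(b) Suppose that $g$ does not depend on $\theta$, and let $\nu^+,\nu^-$ be two states. There are forces $h_j$ of duration at most $\tau$, the same for both states, under which the final propagators of both coupled systems converge to $g$.

## IV. OPTIMAL REDUCTION OF THE ORDER PARAMETER

Fix the initial state $\mu$ and the coupling $K$. A *reduction with $n$ variables* is a system

$$\dot x=F(x,h(t),t),\qquad x(0)=x_0,\qquad\hat p=P(x,t), \tag{8}$$

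on a smooth, second countable manifold of dimension $n$. We assume that $F$ and $P$ are locally Lipschitz and that solutions exist for the forces considered. They may depend in any way on $\mu$ and $K$, and need not come from an ansatz.

Given $T>0$, the best possible error is

$$E_n=\inf\ \sup_h\ \sup_{0\le t\le T}|p(t)-\hat p(t)|,$$

where the infimum is over reductions on open subsets of $\mathbb R^n$. The prediction $\hat p=0$ shows that $E_n\le1$. On the circle, Eq. (1) gives $E_2=0$ for the Lorentzian.

Let $w_1\ge w_2\ge\cdots$ be the masses of the atoms of $G$, completed by zeros, and set

$$\varepsilon_M=1-w_1-\dots-w_M.$$

**Theorem 1.** For every $T>0$:

(i) If the measures $\mu_W$ have no atoms, then $E_n\ge\varepsilon_{\lfloor n/D\rfloor}$ for every $K$. For arbitrary $\mu$ and $K$, $E_n\ge\varepsilon_{\lfloor n/(D-1)\rfloor}$.

(ii) If $G$ has no atoms, then $E_n=1$ for every $n$, $K$ and $\mu$.

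(iii) If $K=0$ and the $\mu_W$ have the form (4), then $E_n=\varepsilon_{\lfloor n/D\rfloor}$ for every $G$.

**Proof.** We prepare two states that the reduction cannot distinguish, and then separate them with a common force.

*Separation.* Let $\nu^\pm$ be states with frequency distribution $G$, and put $m^\pm(W)=\int\sigma\,d\nu^\pm_W$. Choose a bounded measurable $\xi(W)\in\mathfrak{so}(D)$ such that

$$e^{\xi}(m^+-m^-)=|m^+-m^-|\,e_1.$$

Approximate $\xi$ in $G$-measure by continuous maps and apply Lemma 3(b). For every $\eta>0$ we obtain a common force, of duration at most $T/2$, after which

$$|p^+-p^-|\ge\int|m^+-m^-|\,dG-\eta. \tag{9}$$

*A sphere of profiles.* If $W\ne W'$, almost every linear functional $\lambda$ on $\mathfrak{so}(D)$ satisfies $\lambda(W)\ne\lambda(W')$. By Fubini's theorem we can fix $\lambda$ such that

$$(G\otimes G)\{W\ne W',\ \lambda(W)=\lambda(W')\}=0.$$

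The restriction of $G$ to each level set of $\lambda$ is then zero or a single atom.

Suppose that the $\mu_W$ have no atoms, and let $M=\lfloor n/D\rfloor$. The $\mathbb R^D$-valued polynomials in one variable of degree at most $M$ form a space of dimension $D(M+1)\ge n+1$. Let $\Theta$ be the unit sphere of an $(n+1)$-dimensional subspace, and set $v_\theta(W)=\theta(\lambda(W))$. A nonzero polynomial in this space has at most $M$ zeros, so

$$G\{v_\theta\ne0\}\ge\varepsilon_M\quad\text{for all }\theta\in\Theta. \tag{10}$$

*Preparation.* Fix a reduction. For each $j$, Lemma 3(a) gives fields on $[0,T/2]$ that move every $\sigma$ to within $1/j$ of $\exp(jB_{v_\theta(W)})\sigma$, for all $\theta\in\Theta$ and $\|W\|\le j$. The corresponding forces depend continuously on $\theta$, and so does $x(T/2)\in\mathbb R^n$. By the Borsuk–Ulam theorem, some pair $\pm\theta_j$ gives the same $x(T/2)$.

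Let $\nu_j^\pm$ be the two prepared states, with means $m_j^\pm(W)$. Under any common continuation of the force, the reduction makes the same prediction for both. By Eq. (9), its worst-case error is at least $\frac12\int|m_j^+-m_j^-|\,dG$.

Pass to a subsequence with $\theta_j\to\theta$. If $v=v_\theta(W)\ne0$ and $\sigma$ is not parallel to $v$, the two prepared positions converge to $\pm v/|v|$. Since $\mu_W$ has no atoms, $m_j^\pm(W)\to\pm v/|v|$. Fatou's lemma and Eq. (10) show that the error is at least $\varepsilon_M$.

For arbitrary $\mu$, choose a hyperplane $\mathcal H$ through the origin with $\mu\{\sigma\in\mathcal H\}=0$. Almost every hyperplane has this property. Use polynomials with values in $\mathcal H$ and $M=\lfloor n/(D-1)\rfloor$. Then $\sigma$ is almost surely not parallel to $v$, and the same argument applies. This proves (i), and (ii) follows because $\varepsilon_M=1$.

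*Sharpness.* For (iii), integrate Eq. (5) with $q=h$ for the $M=\lfloor n/D\rfloor$ heaviest atoms, and discard all other oscillators. This uses at most $n$ variables, and the error is at most $\varepsilon_M$. ∎

For a Gaussian or Cauchy distribution, or any other distribution with a density, no finite model therefore has a smaller worst-case error than $\hat p=0$.

## V. EXACT REDUCTIONS

### A. From strong to weak forces

Theorem 1 uses strong forces. For exact reductions they are unnecessary. Fix any $T,\delta>0$.

We call a reduction *exact* if $\hat p=p$ on $[0,2T]$ for all forces with $|h|<\delta$.

A weaker requirement concerns only the free evolution. A *free closure* is a system $\dot x=F(x,t)$ with output $P(x,t)$, as regular as in Eq. (8), with the following property. For each force with $|h|<\delta$ that vanishes after time $T$, some solution satisfies $p(t)=P(x(t),t)$ on $[T,2T]$. Nothing is assumed about how $x(T)$ is chosen.

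A *measurement* on a configuration consists in applying a force and recording a component of $p$ at some time in $[0,T]$. It is *free* if the force is zero.

Let $\sigma_\theta$ be a family of configurations, of class $C^1$ in the supremum norm, with $\theta$ in a closed ball about $0\in\mathbb R^k$. We call the family *attainable* if there are profiles $g_j$ such that

$$\sup_\theta\int|g_j(\theta,W)\sigma-\sigma_\theta|\,d\mu\to0.$$

A measurement *detects* a direction in $\mathbb R^k$ if its derivative in that direction at $\theta=0$ is nonzero.

**Lemma 4.** If every nonzero direction of an attainable family is detected by some measurement, then every exact reduction has $n\ge k$. If free measurements suffice, then every free closure has $n\ge k$.

**Proof.** Choose $k$ measurements whose values $\Psi(\theta)\in\mathbb R^k$ have an invertible derivative at 0. Shrink the ball so that $\Psi$ is a diffeomorphism on it.

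By Lemma 3(a), polynomial fields $q_\theta$ on $[0,T]$ prepare $\sigma_\theta$ with arbitrarily small mean error, uniformly on the ball. The forces $h_\theta=q_\theta-Kp[q_\theta]$ are analytic in $\theta\in\mathbb R^k$.

Multiply these forces and those of the measurements by a number $s$. Let $\Phi(s,\theta)$ be the $k$ values measured after the preparation. By Lemma 1(a), $\Phi$ is analytic on $\mathbb R^{1+k}$. By Lemma 1(b), $\Phi(1,\cdot)$ can be made uniformly close to $\Psi$ on the ball.

The Brouwer degree is stable under small uniform perturbations, so the image of $\Phi(1,\cdot)$ contains an open set. By Sard's theorem, $\det\partial_\theta\Phi(1,\theta_*)\ne0$ at some $\theta_*$. By analyticity, $\det\partial_\theta\Phi(s,\theta_*)\ne0$ for arbitrarily small $s>0$.

For such an $s$ and for $\theta$ near $\theta_*$, all forces are smaller than $\delta$, and the measured values fill an open subset of $\mathbb R^k$. In the reduced system these values are a locally Lipschitz function of $x(T)$. If $n<k$, the image of such a function has measure zero. ∎

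### B. The number of variables

When $G$ is supported on $W_1,\dots,W_M$, let $H_m\subset\Lambda$ be the closed subgroup that preserves $\mu_{W_m}$, and let $d_m=\dim\Lambda/H_m$.

**Theorem 2.** For every $K$ and $\mu$, an exact reduction exists if and only if $G$ has finite support. In that case the least number of variables is

$$n_{\min}=d_1+\dots+d_M.$$

**Proof.** The upper bound is the known Möbius reduction [5–7], applied to each frequency. The equations

$$\dot g_m=(W_m+B_{Kp+h})g_m,\qquad p=\sum_mG\{W_m\}\int g_m\sigma\,d\mu_{W_m} \tag{11}$$

define a smooth system on $\prod_m\Lambda/H_m$.

For the lower bound let $G$ be arbitrary. Take continuous, compactly supported maps $\xi_1,\dots,\xi_k:\mathfrak{so}(D)\to\mathfrak l$, and consider the attainable family $\sigma_\theta=\exp(\sum_i\theta_i\xi_i(W))\sigma$. We claim that if the direction $\xi=\sum_i\theta_i\xi_i$ is undetected, then the flow of $\xi(W)$ preserves $\mu_W$ for $G$-almost every $W$.

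Every field is produced by some force. By Lemma 1(c), an undetected direction therefore satisfies

$$\int X_{\xi(W)}\big[\,b\cdot U_W(T)\sigma\,\big]\,d\mu=0$$

for every field and every $b\in\mathbb R^D$. Since $\xi$ has compact support, Lemma 3(a) allows us to replace $U_W(T)$ by any profile.

Write $g\in\Lambda$ as $\prod_le^{Y_l}$ and use the profile $\prod_le^{\chi(W)Y_l}$. Let the continuous function $\chi$ tend, boundedly and in $G$-measure, to the indicator of a Borel set $\Omega$. Subtracting the identity for $g=1$, we obtain

$$\int_\Omega G(dW)\int X_{\xi(W)}\varphi\,d\mu_W=0 \tag{12}$$

for $\varphi=b\cdot(g\sigma-\sigma)$.

The functions satisfying Eq. (12) form a closed subspace of $C^1(S)$ that contains the constants. Averaging $g$ over the rotations shows that it contains $b\cdot\sigma$, and hence every $b\cdot g\sigma$. The $l$-th derivative of $e\cdot e^{rB_e}\sigma$ at $r=0$ is $[(1-u^2)\partial_u]^lu$, a polynomial of degree exactly $l+1$ in $u=e\cdot\sigma$. The subspace thus contains all powers of linear functions, hence all polynomials, and so it equals $C^1(S)$.

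Since $\Omega$ is arbitrary and $C^1(S)$ is separable, for almost every $W$ we have $\int X_{\xi(W)}\varphi\,d\mu_W=0$ for all $\varphi$. This proves the claim.

If the support is finite, choose $k=\sum_md_m$ maps whose values at $(W_1,\dots,W_M)$ span a complement of $\bigoplus_m\mathrm{Lie}(H_m)$ in $\mathfrak l^M$. Every nonzero direction is detected, and Lemma 4 gives $n\ge\sum_md_m$.

If the support is infinite, take any $k$. Choose continuous functions $\chi_1,\dots,\chi_k\ge0$ with disjoint compact supports and positive $G$-integrals. No probability measure on $S$ is preserved by all the flows $B_{e_l}$, because

$$\sum_lX_{B_{e_l}}(e_l\cdot\sigma)=D-1.$$

For each $i$, some $B_{e_{l(i)}}$ therefore fails to preserve $\mu_W$ on a subset of $\{\chi_i>0\}$ of positive mass. With $\xi_i=\chi_iB_{e_{l(i)}}$, every nonzero direction is detected. Hence $n\ge k$ for every $k$. ∎

**Corollary.** If $G$ is supported on $M$ matrices and the $\mu_{W_m}$ have no atoms, then $n_{\min}\ge MD$. Equality holds if and only if every $\mu_{W_m}$ has the form (4).

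**Proof.** An unbounded sequence in $\Lambda$ has a subsequence $R_je^{r_jB_e}R_j'$, with $r_j\to\infty$ and convergent rotations $R_j,R_j'$. In the limit it sends all points but one to a single point, so it cannot preserve a measure without atoms. Thus $H_m$ is compact.

Averaging a future timelike vector over $H_m$ shows that $H_m$ is conjugate to a subgroup of $SO(D)$, so $d_m\ge D$. Since $SO(D)$ is connected, equality holds exactly when $H_m$ is conjugate to $SO(D)$. This means that $\mu_{W_m}$ is an image of the uniform measure under $\Lambda$. ∎

In particular, no densities other than (4) give an exact ansatz with one $D$-vector per frequency.

### C. Free evolution

**Theorem 3.** For every $K\ne0$ and every $\mu$, a free closure exists if and only if $G$ has finite support.

**Proof.** For finite support, use Eq. (11) with $h=0$. Suppose that the support is infinite, and fix $k$.

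Choose $e\in S$ with $Ke\ne0$ and $\mu\{\sigma=-e\}=0$. Take disjoint balls $\Omega_1,\dots,\Omega_k$ centered at points of the support, with indicators $\chi_i$. Take points $u_i=e^{Y_i}e$, with $Y_i\in\mathfrak{so}(D)$, and vectors $v_i\perp u_i$. Define

$$\sigma_\theta=\exp\Big(\sum_i\theta_i\chi_i(W)B_{v_i}\Big)\exp\Big(\sum_i\chi_i(W)Y_i\Big)\,e.$$

This family is attainable: replace the last factor $e$ by $e^{jB_e}\sigma$, and approximate the $\chi_i$ boundedly in $G$-measure by continuous functions.

Let $U_W$ be the propagator of the unforced solution that starts from $\sigma_0$. Write $dU_W(t)_u$ for the differential at $u$ of its action on $S$. By Lemma 1(c), free measurements detect every nonzero direction if the $k$ functions

$$t\mapsto\frac1{G(\Omega_i)}\int_{\Omega_i}dU_W(t)_{u_i}v_i\;G(dW) \tag{13}$$

are linearly independent on $[0,T]$. Appendix C shows that $\Omega_i$, $u_i$ and $v_i$ can be chosen so that they are. Lemma 4 then gives $n\ge k$ for every $k$. ∎

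The condition $K\ne0$ cannot be dropped. If $K=0$, $D=3$ and $\|W\|=1$ on the support of $G$, every free evolution satisfies $d^3p/dt^3=-dp/dt$.

## VI. CONCLUSION

The two steps of the Ott–Antonsen method behave differently in higher dimensions. The ansatz for the density survives, but for $D\ge3$ the integration over frequencies never gives a finite system unless there are only finitely many frequencies. This explains why the reductions of [8, 9] remain infinite for continuous distributions, and shows that no other ansatz can avoid it. For $M$ frequencies and the densities (4), the $MD$ variables of Eq. (5) are all necessary.

The assumption $D\ge3$ is needed only in Eq. (6). On the circle, Lorentzian dephasing acts on the order parameter as a damping. On spheres it can be reversed, and the information stored at different frequencies can be returned to $p$.

The results concern transients and worst-case errors. They do not exclude good approximations for bounded forces on bounded time intervals, such as the sampling of $G$ used in [9], nor finite descriptions of attractors. The optimal error for bounded forces remains to be found, as does the exact value of $E_n$ when $K\ne0$ and $G$ has atoms.

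## APPENDIX A: DEPENDENCE ON THE DATA

**Proof of Lemma 1.** With $y=e^{-tW}\sigma$, Eq. (2) becomes

$$y(t)=\sigma_0+\int_0^t[\tilde q-(\tilde q\cdot y)y]\,dt',\qquad\tilde q=e^{-tW}(h+Kp),\qquad p=\int e^{tW}y\,d\mu.$$

The matrices $e^{tW}$ are orthogonal, so all bounds are independent of $W$. The right side of the first equation is a continuous polynomial in $(y,\sigma_0,h)$, where $y$ lies in the Banach space of bounded measurable $\mathbb R^D$-valued functions that are continuous in $t$.

The contraction principle gives a unique local solution. It is global because $|y|=1$ is preserved.

The derivative of the equation with respect to $y$ is the identity minus a Volterra operator, whose $l$-th power has norm at most $C^l/l!$. It is therefore invertible, and the analytic implicit function theorem gives (a). Gronwall's inequality for $\int|y-y'|\,d\mu$ gives (b).

For (c), the linearized equation at fixed $h$ is

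$$\delta\dot\sigma=W\delta\sigma-(q\cdot\sigma)\delta\sigma-(q\cdot\delta\sigma)\sigma+(1-\sigma\sigma^T)K\,\delta p. \tag{A1}$$

At fixed $q$ the last term is absent. A solution of either equation with $\delta p\equiv0$ solves the other, and both have unique solutions. ∎

## APPENDIX B: KICKS AND SHEARS

**Proof of Lemma 3.**

*Kicks.* Apply $h=a/\tau'$ for a time $\tau'$. In the rescaled time $t/\tau'$ the generator is $B_a+\tau'(W+B_{Kp})$. Since $|p|\le1$, the propagator tends to $e^{B_a}$ as $\tau'\to0$, uniformly in the state and for bounded $a$ and $W$.

*Shears.* Let $A=[B_e,\cdot\,]$. Equation (3) gives

$$A^3=A,\qquad AW=-B_{We},\qquad A^2W=Wee^T+ee^TW.$$

Thus $A$ is diagonalizable with eigenvalues $0,\pm1$, and $e^{-j}e^{-jA}\to\frac12(A^2-A)$ as $j\to\infty$. The limit maps $W$ to $\Pi_eW$.

Apply a kick with $a=je$, then the force $h=-Ke$ for a time $s\exp(-j)$, then a kick with $a=-je$. Make the kicks shorter than $1/j$, and so short that their propagators are $e^{jB_e}(1+o(1))$ and $(1+o(1))e^{-jB_e}$, uniformly in the state and for $\|W\|\le j$.

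Let $U$ be the propagator of the middle stage and $V=e^{-jB_e}Ue^{jB_e}$. In the time $r=t\exp(j)\in[0,s]$,

$$\frac{dV}{dr}=\big[e^{-j}e^{-jA}(W+B_q)\big]V,\qquad q=K(p-e).$$

The total propagator is $(1+o(1))V(s)(1+o(1))$. It tends to $\exp(s\Pi_eW)$ provided that

$$\sup|K(p-e)|\to0\quad\text{during the middle stage}. \tag{B1}$$

*Part (a).* Prescribing the field amounts to setting $K=0$, so (B1) holds. By Lemma 2, the profile $g\,e^{-\tau W}$ is a limit of propagators of fields with durations $\tau_j\to0$. These fields are continuous in $\theta$ and piecewise constant in $t$, with switching times independent of $\theta$.

Precede them by $q=0$ for a time $\tau-\tau_j$. The resulting propagators tend to $g$. Finally, approximate each field by a polynomial in $(\theta,t)$, in the norm $\sup_\theta\int_0^\tau|q|\,dt$. By Gronwall's inequality the propagator is continuous in this norm.

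*Part (b).* Suppose that the states at the beginning of a shear converge weakly, as $j\to\infty$, to a state $\nu$ with $\nu\{\sigma=-e\}=0$. A small closed cap around $-e$ then has small mass for all large $j$, and so does the set $\|W\|>j$. The first kick takes all remaining oscillators uniformly close to $e$. During the middle stage they move by at most $(j+2\|K\|)\,s\exp(-j)$. Hence $p\to e$ uniformly during that stage, and (B1) holds.

For both kicks and shears, convergence of the propagators implies that the final states converge weakly to the image of $\nu$ under the limiting profile. The factors of a finite product can therefore be realized one after another.

The condition $\nu\{\sigma=-e\}=0$ excludes only countably many $e$. Going through the factors in order, we change each $e$ by an arbitrarily small amount, so that the condition holds for the current images of both $\nu^+$ and $\nu^-$. The forces are the same for the two states, and their total duration tends to zero. Lemma 2 and a diagonal choice complete the proof. ∎

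## APPENDIX C: INDEPENDENT FREE RESPONSES

We show that the functions (13) can be made linearly independent. Let $\bar U_W$ be the propagator of the unforced solution in which all oscillators start at $e$. Its field is continuous, with $q(0)=Ke$ and $|q|\le\|K\|$. We use the fact that linear independence is preserved by small uniform perturbations.

*Unbounded support.* Take every $u_i=e$, so that $U_W=\bar U_W$. Consider the $C^1$ functions $\psi(t)=d\bar U_W(t)_ev$, with $W$ in the support and $v\perp e$ a unit vector. Equation (A1) without its last term gives

$$|\psi(t)|\le \exp(\|K\|T),\qquad|\dot\psi(0)|\ge|Wv|-2\|K\|.$$

An antisymmetric matrix attains its norm on a whole plane, and that plane contains a unit vector $v\perp e$. Hence $|\dot\psi(0)|$ is unbounded on this uniformly bounded family, which must therefore span an infinite-dimensional space.

Each $W$ contributes at most $D-1$ dimensions. We can thus choose $k$ independent functions belonging to distinct matrices $W_i$. It suffices to take for $\Omega_i$ small balls around them.

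*Bounded support.* The support has an accumulation point $W_*$. Put $\bar U=\bar U_{W_*}$. We claim that the functions $t\mapsto d\bar U(t)_uv$, with $u\in S$ and $v\perp u$, span an infinite-dimensional space.

Suppose not. Integration along paths in $S$ shows that the functions $t\mapsto\bar U(t)u$ also span a finite-dimensional space. Expanding them in a basis, we see that the components of the maps $u\mapsto\bar U(t)u$, for $t\in[0,T]$, span a finite-dimensional space of functions on $S$.

Write

$$\bar U(t)u=\frac{Nu+b}{c\cdot u+d},\qquad c=tKe+o(t),\qquad d=1+o(t),$$

where $N,b,c^T,d$ are the blocks of $\bar U(t)$. Restrict to a great circle $u=a\cos\phi+a'\sin\phi$ with $a=Ke/|Ke|$. The components become rational functions of $\zeta=\exp(i\phi)$. With $\gamma=c\cdot a+i\,c\cdot a'$, the denominator is $d+\frac12(\bar\gamma\zeta+\gamma/\zeta)$. It vanishes at

$$\zeta(t)=-\frac{\gamma}{d+\sqrt{d^2-|\gamma|^2}}.$$

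The vector $Nu+b$ does not vanish at the same point, because the matrix $\bar U(t)$ is invertible. So $\zeta(t)$ is a pole of some component. It is nonzero for small $t>0$ and tends to zero with $t$, so it takes infinitely many values. A finite-dimensional space of rational functions has only finitely many poles in total. This contradiction proves the claim.

Choose $(u_i,v_i)$ so that the $k$ functions $d\bar U(t)_{u_i}v_i$ are independent. Choose the balls $\Omega_i$ inside a punctured neighborhood of $W_*$. As this neighborhood shrinks its mass tends to zero. By Lemma 1(b), the field of the solution starting from $\sigma_0$ then converges uniformly to that of the solution starting from $e$. The functions (13) converge uniformly to $d\bar U(t)_{u_i}v_i$, and are therefore eventually independent. ∎
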